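# The exact worst-case step size and rate of the Push-Pull gradient method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants, the largest safe step size and the best worst-case linear rate of Push-Pull over directed networks. The upper and lower bounds match simultaneously in the condition number, the two mixing times, the self-weights, the imbalance of the two mixing matrices, and the overlap of their Perron vectors. The upper bound needs neither convexity nor strong connectivity. When the self-weights are bounded below, the sharp dependence on the mixing time τ is τ^{3/2}. We also prove the τ^{3/2} bound for time-varying directed networks.

## 1. Setting

We minimize $f=\frac1n\sum_{i=1}^n f_i$ on $\mathbb R^p$. Each $\nabla f_i$ is $L$-Lipschitz, and $f^*=\inf f>-\infty$. We fix $\mu\in[0,L]$ such that
$$|\nabla f(w)|^2\ge 2\mu\,(f(w)-f^*)\quad\text{for all }w. \tag{PL}$$
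This holds when $f$ is $\mu$-strongly convex, and it is no restriction when $\mu=0$. Put $\kappa=L/\mu$.

Local variables are the rows of $n\times p$ matrices, with norm $\|x\|^2=\frac1n\sum_i|x_i|^2$ and row average $\bar x$. Operators on $\mathbb R^n$ carry the spectral norm. The matrix $\nabla F(x)$ has rows $\nabla f_i(x_i)$, and $g_k=\nabla F(x_k)$.

Let $R$ be row-stochastic and $C$ column-stochastic, both nonnegative. Push-Pull is
$$x_{k+1}=Rx_k-R'Ay_k,\qquad y_{k+1}=Cy_k+C'(g_{k+1}-g_k),\qquad y_0=g_0. \tag{1}$$
Here $A=\operatorname{diag}(\alpha_i)$ with $0\le\alpha_i\le\alpha$, and $R'\in\{I,R\}$, $C'\in\{I,C\}$. The method of Pu, Shi, Xu and Nedić [1] has $A=\alpha I$, $R'=R$, $C'=C$. The other choices include the journal version [2], the AB method [3] and DIGing [4]. All three theorems below hold for all four variants.

**Assumption A.** There are $u,v\ge0$ with $\mathbf 1^Tu=\mathbf 1^Tv=n$ such that $P=\mathbf 1u^T/n$ and $Q=v\mathbf 1^T/n$ satisfy, for all $k\ge0$ and all $i$,
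$$\|R^k-P\|\le M_R\sigma_R^k,\qquad \|P\|\le M_R,\qquad R_{ii}\ge\delta_R\ge 0,$$
$$\|C^k-Q\|\le M_C\sigma_C^k,\qquad \|Q\|\le M_C,\qquad C_{ii}\ge\delta_C\ge 0,$$
where $\sigma_R=1-1/\tau_R$ and $\sigma_C=1-1/\tau_C$ lie in $[0,1)$. The *overlap* $c=u^Tv/n$ is positive.

The hypotheses of [1], namely positive diagonals and spanning trees with a common root, imply Assumption A. For a doubly stochastic $R$ one may take $M_R=1$ and $\sigma_R=\|R-J\|$ when this is below 1, where $J=\mathbf 1\mathbf 1^T/n$. Note that $PQ=cJ$.

Define
$$M=M_RM_C,\qquad \tau=\max(\tau_R,\tau_C),\qquad S=\sqrt{\max(1,\ \delta_R\tau_R,\ \delta_C\tau_C)},$$
$$\boxed{\,N=\tau+\frac{\tau_R\tau_C}{S}\,}.$$

## 2. Previous results and new results

### Previous results

**General pairs $(R,C)$.** The main theorem of [1] gives linear convergence when every $f_i$ is strongly convex; see also [2,3]. For a fixed network with $v\ne\mathbf 1$ and $R\neq P$, it certifies only $\alpha=O(\mu/L^2)$, hence about $\kappa^2\log(1/\epsilon)$ iterations.

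Zhang and You [5] proved linear convergence of an asynchronous version under (PL). You and Pu [6] and Liang, Luo and Yuan [7] treat nonconvex objectives, with network constants given by series of matrix powers. For a nonsymmetric doubly stochastic matrix, [6] bounds the relevant series by $O(\tau^2)$.

**One doubly stochastic matrix $W$.** The general bound is $O(\kappa\tau^2\log(1/\epsilon))$; see [9, Theorem 1]. Koloskova, Lin and Stich [8] improved the dependence on $\tau$ for symmetric $W$.

Alghunaim, Cai and Sayed [9] refine the analysis for diagonalizable $W$, including the lazy directed ring. They use the eigenvector condition number and the ratio $\max|1-\lambda|/(1-|\lambda|)$ over nontrivial eigenvalues. This ratio is $O(\sqrt\tau)$ when the diagonal is bounded below. We therefore claim no novelty for the upper bound when $R=C$ is one static normal matrix.

**Time-varying networks.** Linear convergence is known [4,10]. For doubly stochastic sequences, the recent explicit bound of [11] is $O(\kappa^{3/2}\tau^2\log(1/\epsilon))$.

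**Lower bounds.** Those in [9,12] concern the gradient-noise terms. Exact worst-case rates of DIGing and AugDGM, which use one mixing matrix, are studied in [13]. We know of no matching lower bound for the step size or the deterministic rate of Push-Pull on directed networks.

### New results

We measure error by
$$E_k=|\nabla f(\bar x_k)|^2+L^2\|x_k-\mathbf 1\bar x_k\|^2 .$$
If $f$ is $\mu$-strongly convex with minimizer $x^*$, then $\|x_k-\mathbf 1x^*\|^2\le E_k/\mu^2$.

**Theorem 1 (upper bound).** Suppose Assumption A holds, $\eta:=u^TAv/n>0$, and
$$\alpha\le\frac1{24\,LMN}.$$
Put $G_0=\|g_0\|+LM_R\|x_0-\mathbf 1\bar x_0\|$. Then
$$\sum_{k\ge0}\Big(1-\frac{\eta\mu}2\Big)^{-k}E_k\ \le\ \frac{60}{\eta}\Big(f(\bar x_0)-f^*+\frac{G_0^2}{L}\Big).$$

The admissible step does not depend on $\mu$ or $c$. With the largest admissible common step, $\eta=\alpha c$, and the iteration complexity is
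$$O\Big(\frac{\kappa MN}{c}\log\frac1\epsilon\Big).$$
For $\mu=0$ the theorem gives $\min_{j\le k}E_j=O(1/(\eta k))$ with the same step.

**Theorem 2 (matching lower bound).** There is a universal constant $K$ with the following property. Let $\tau_R,\tau_C\ge4$, $\delta_R,\delta_C\in[0,\frac12]$ and $K\le\kappa<\infty$. Assume one of:

- (a) $M_R,M_C\ge10^3$ and $0<c\le10^{-6}M$;
- (b) $\tau_R=\tau_C$ and $M_R=M_C=c=1$.

For every common step $\alpha>0$ there exist a network satisfying Assumption A with these parameters, $\mu$-strongly convex $L$-smooth quadratics $f_i$, and a start $x_0$, such that
$$\limsup_k\|x_k-\mathbf 1x^*\|^{1/k}\ \ge\ 1-\frac{Kc}{\kappa MN}.$$
If $\alpha\ge K/(LMN)$, they can be chosen so that $x_k\not\to\mathbf 1x^*$. The instances satisfy all assumptions of [1]. In case (b) they are doubly stochastic.

Thus, on these classes, **the largest safe step is $\Theta(1/(LMN))$, and the best worst-case rate is $1-\Theta(c/(\kappa MN))$.** Some special cases follow, with $\tau_{\min}=\min(\tau_R,\tau_C)$.

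| Regime | Order of $N$ |
|---|---|
| $\tau_R=\tau_C$, self-weights bounded below | $\tau^{3/2}$ |
| general $\tau_R,\tau_C$, self-weights bounded below | $\tau+\tau_{\min}\sqrt{\tau}$ |
| no lower bound on self-weights | $\tau_R\tau_C$ |

By the binomial formula, replacing $R$ with $(I+R)/2$ preserves $P$ and $M_R$ and at most doubles $\tau_R$. The same holds for $C$. So the exponent $3/2$ is always attainable with no extra communication per iteration.

For time-varying networks, replace $R,C$ in (1) by $R_k,C_k$ and take $A=\alpha I$. Write $R_{k:j}=R_{k-1}\cdots R_j$, and similarly $C_{k:j}$.

**Assumption B.** We have $(C_k)_{ii}\ge\delta\ge0$. There are $u_k,v_k\ge0$, each with sum $n$, such that
$$u_{k+1}^TR_k=u_k^T,\qquad C_kv_k=v_{k+1},\qquad M_0^{-1}\le v_{k,i}\le M_0 .$$
With $P_k=\mathbf 1u_k^T/n$ and $Q_k=v_k\mathbf 1^T/n$, for all $k\ge j$,
$$\|R_{k:j}-P_j\|,\ \|C_{k:j}-Q_k\|\le M_0(1-1/\tau)^{k-j}.$$

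For example, suppose the matrices are doubly stochastic and every $m$ consecutive ones contract disagreement by a factor $\lambda<1$. Then one may take $M_0=3$ and $\tau=2m/(1-\lambda)$.

**Theorem 3 (time-varying networks).** Under Assumption B, put
$$N'=\frac{\tau^2}{\sqrt{\max(1,\delta\tau)}},\qquad G_0'=\|g_0\|+L\tau\|x_0-\mathbf 1\bar x_0\|.$$
There is $K'$, depending only on $M_0$, such that $0<\alpha\le1/(K'LN')$ implies
$$\sum_{k\ge0}\Big(1-\frac{\alpha\mu}{2M_0}\Big)^{-k}E_k\le\frac{K'}{\alpha}\Big(f(\bar x_0)-f^*+\frac{G_0'^2}L\Big).$$

For fixed $\delta>0$ and $M_0$, the complexity is $O(\kappa\tau^{3/2}\log(1/\epsilon))$. Theorem 2(b) shows that the dependence on $\kappa$, $\tau$ and $\delta$ is sharp.

The lower bounds concern iteration (1) in the worst case. Particular networks can be faster, as can different algorithms such as the accelerated method of [14].

## 3. A resolvent estimate

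For $1-\frac1{2\tau}\le|z|\le1$, define
$$\hat C(z)=\sum_{m\ge0}(C^mC'-Q)z^{-m-1},$$
and define $\hat R(z)$ in the same way. For $z\ne1$ we have $\hat C(z)=(z-C)^{-1}C'-Q/(z-1)$. We will use the identity
$$|z-\delta|^2-(1-\delta)^2=\delta|z-1|^2-(1-\delta)(1-|z|^2). \tag{2}$$

**Lemma 4.** On this annulus,
$$\|\hat C(z)\|\le2M_C\tau_C,\qquad |z-1|\,\|\hat C(z)\|\le\frac{4M_C\tau_C}{\sqrt{\max(1,\delta_C\tau_C)}}.$$
The same holds for $R$.

*Proof.* Summing the series gives $\|\hat C(z)\|\le M_C/(|z|-\sigma_C)\le2M_C\tau_C$.

Write $d=|z-1|\le2$ and $\delta=\delta_C$. The first bound implies the second unless $\delta\tau_C>1$ and $\delta d^2>4/\tau_C$, so assume both. The right side of (2) is then at least $\delta d^2-1/\tau_C\ge\frac34\delta d^2$. Since $|z-\delta|+1-\delta\le2$, the number $t=\delta+|z-\delta|$ satisfies $t-1\ge\frac38\delta d^2$.

The matrix $C-\delta I$ is nonnegative with column sums $1-\delta<|z-\delta|$. Hence
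$$(z-C)^{-1}C'=\sum_{m\ge0}\frac{(C-\delta I)^mC'}{(z-\delta)^{m+1}}$$
is dominated entrywise in modulus by $(t-C)^{-1}C'=\sum_m t^{-m-1}C^mC'$.

Entrywise domination implies domination in spectral norm, and $\|C^mC'\|\le2M_C$. Therefore
$$d\,\|\hat C(z)\|\le\frac{2M_Cd}{t-1}+M_C\le\frac{16M_C}{3\delta d}+M_C\le4M_C\sqrt{\tau_C/\delta}.$$
For $R$, use row sums. ∎

The proof uses positivity in place of an eigenbasis, so it covers defective and reducible matrices.

## 4. Proof of Theorem 1

We use a small-gain argument in exponentially weighted norms, as in [4]. Put $\varepsilon=1/24$ and $\rho^2=1-\eta\mu/2$. Since $PAQ=\eta J$, we have $\eta\le\alpha M$. Hence $\eta L\tau\le\varepsilon$ and $\rho\ge1-1/(2\tau)$.

Fix a finite horizon $T$, and set
$$\|a\|_\rho^2=\sum_{k=0}^T\rho^{-2k}\|a_k\|^2,\qquad (Da)_k=a_{k+1}-a_k,$$
$$(\mathcal Ca)_k=\sum_{j<k}(C^{k-1-j}C'-Q)a_j,\qquad (\mathcal Ra)_k=\sum_{j<k}(R^{k-1-j}R'-P)a_j .$$
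By Parseval's identity, the norm of a causal convolution is at most the maximum of its symbol on $|z|=\rho$. The operator $D\mathcal C$ is causal, with symbol $(z-1)\hat C(z)$. Lemma 4 gives
$$\|\mathcal R\|\le2M_R\tau_R,\qquad\|\mathcal C\|\le2M_C\tau_C,\qquad\|\mathcal RAD\mathcal C\|\le\frac{8\alpha M\tau_R\tau_C}{S}. \tag{3}$$
For the last bound, attach the scalar $z-1$ to whichever of $\hat R(z)$ and $\hat C(z)$ gives the better estimate.

### Step 1: a corrected reference point

Put $C_\circ=C-Q$, $B=C'-Q$, $V=(I-C_\circ)^{-1}$ and $Z=VB$. Then $C_\circ^mB=C^mC'-Q$, so
$$\|VC_\circ^mB\|\le M_C\tau_C\sigma_C^m,\qquad \|Z\|\le M_C\tau_C,\qquad\|V\mathcal C\|\le2M_C\tau_C^2. \tag{4}$$

By column-stochasticity, $Qy_k=Qg_k$. The tracking error $\hat y_k=y_k-Qg_k$ therefore obeys
$$\hat y_{k+1}=C_\circ\hat y_k+B(Dg)_k. \tag{5}$$
Define $\xi_k=Px_k-PA(V\hat y_k-Zg_k)$. A linear corrector of this kind is also used in [12]. By (5), $VD\hat y=-\hat y+ZDg$. Hence
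$$(D\xi)_k=-PA(y_k-\hat y_k)=-\eta\mathbf 1\bar g_k .$$

We now make a second, nonlinear correction. Define $\psi$ by $\mathbf 1\psi(w)=PAZ\,\nabla F(\mathbf 1w)$. Its Lipschitz constant is at most $\alpha LM\tau_C\le\varepsilon$. By the contraction principle there is a unique $w_k$ with
$$\mathbf 1\big(w_k+\psi(w_k)\big)=\xi_k .$$
It satisfies
$$w_{k+1}-w_k=-\eta\bar g_k-\big(\psi(w_{k+1})-\psi(w_k)\big),\qquad |w_{k+1}-w_k|\le\tfrac{24}{23}\eta|\bar g_k|. \tag{6}$$

Set $\Delta_k=x_k-\mathbf 1w_k$, $b_k=\nabla F(\mathbf 1w_k)$ and $e_k=g_k-b_k$. Then $\|e_k\|\le L\|\Delta_k\|$. The definition of $w_k$ and the $x$-update give
$$Px_k-\mathbf 1w_k=PA(V\hat y_k-Ze_k),\qquad (I-P)x_k=(R^k-P)x_0-(\mathcal RAy)_k. \tag{7}$$

### Step 2: an exact formula for Δ

Solving (5) with $g=b+e$ gives
$$\hat y=\iota+\mathcal CDb+D\mathcal Ce,\qquad \iota_k=(C^k-Q)g_0-C_\circ^kBe_0 .$$
Also $D\mathcal Ce=(C_\circ-I)\mathcal Ce+Be$, so $VD\mathcal Ce-Ze=-\mathcal Ce$. Substituting into (7), with $y=\hat y+Qg$, yields
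$$\Delta=\Delta^{\rm in}+(PAV\mathcal C-\mathcal RA\mathcal C)Db-(PA\mathcal C+\mathcal RAD\mathcal C)e-\mathcal RAQg, \tag{8}$$
where $\Delta^{\rm in}_k=(R^k-P)x_0+PAV\iota_k-(\mathcal RA\iota)_k$.

Put
$$X=L\|\Delta\|_\rho,\qquad X_0=L\|\Delta^{\rm in}\|_\rho,\qquad \Phi=\|\nabla f(w)\|_\rho .$$
Then $\|e\|_\rho\le X$ and $\|\bar g\|_\rho\le\Phi+X$. By (6), $\|Db\|_\rho\le\frac{24}{23}\eta L\|\bar g\|_\rho$. Also $\|Qg_k\|\le M_C|\bar g_k|$.

By (3) and (4), the two operators in parentheses in (8) have norms at most $6\alpha M\tau^2$ and $8\alpha MN$. Therefore
$$X\le X_0+\big(\tfrac{24}{23}\cdot6\varepsilon^2+2\varepsilon\big)(\Phi+X)+8\varepsilon X\le X_0+3\varepsilon\Phi+11\varepsilon X .$$
It follows that
$$X\le2X_0+\Phi/4. \tag{9}$$

### Step 3: descent

By (6), $w_{k+1}=w_k-\eta(\nabla f(w_k)+r_k)$ with $|r_k|\le\|e_k\|+|\bar g_k|/23$. By (9),
$$\|r\|_\rho\le\tfrac{48}{23}X_0+\tfrac7{23}\Phi,\qquad\text{so}\qquad\|r\|_\rho^2\le9X_0^2+\Phi^2/4 .$$

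Let $F_k=f(w_k)-f^*$. Smoothness, $\eta L\le1$ and (PL) give
$$F_{k+1}\le F_k-\tfrac\eta2|\nabla f(w_k)|^2+\tfrac\eta2|r_k|^2\le\rho^2F_k-\tfrac\eta4|\nabla f(w_k)|^2+\tfrac\eta2|r_k|^2. \tag{10}$$
Multiplying by $\rho^{-2k}$ and summing gives $\Phi^2\le8F_0/\eta+36X_0^2$.

Since $\|\Delta_k\|^2=|\bar x_k-w_k|^2+\|x_k-\mathbf 1\bar x_k\|^2$, we have
$$E_k\le2|\nabla f(w_k)|^2+2L^2\|\Delta_k\|^2. \tag{11}$$
Together with (9), this gives
$$\sum_{k\le T}\rho^{-2k}E_k\le18F_0/\eta+97X_0^2. \tag{12}$$

### Step 4: the initial terms

At $k=0$, (7) gives $L\|\Delta_0\|\le G_0+\varepsilon L\|\Delta_0\|$, so $L\|\Delta_0\|\le\frac{24}{23}G_0$. Smoothness and $|\nabla f|^2\le2L(f-f^*)$ then give
$$F_0\le2(f(\bar x_0)-f^*)+L|w_0-\bar x_0|^2\le2(f(\bar x_0)-f^*)+2G_0^2/L. \tag{13}$$

Moreover, $\|\iota_k\|\le3M_CG_0\sigma_C^k$, and
$$\|V\iota_k\|=\Big\|\sum_{j\ge k}\iota_j\Big\|\le3M_C\tau_CG_0\sigma_C^k .$$
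The sequences $\sigma_R^k$ and $\sigma_C^k$ have $\rho$-norm at most $\sqrt{2\tau}$. Hence $X_0\le\sqrt{2\tau}(1+9\varepsilon)G_0$, and
$$X_0^2\le4\tau G_0^2\le\frac{G_0^2}{6\eta L}.$$
Insert this and (13) into (12), and let $T\to\infty$. ∎

In the strongly convex case, (5) and $\sigma_C<\rho$ also give $\|\hat y_k\|=O(\rho^k)$. So all three error quantities of [1] decay at this rate.

## 5. Proof of Theorem 2

### 5.1 Modes

Write $K_R(z)=(z-R)^{-1}R'$ and $K_C(z)=(z-C)^{-1}C'$. For a curvature $\ell\in[\mu,L]$, put $h=\alpha\ell$. Call $z$ a *mode* if it is not an eigenvalue of $R$ or $C$ and
$$\det\big(I+h(z-1)K_R(z)K_C(z)\big)=0. \tag{14}$$

Given a mode, take a kernel vector $x\ne0$, and put
$$y=\ell(z-1)K_C(z)x,\qquad\beta=y-\ell x .$$
Since $\mathbf 1^TK_C(z)=\mathbf 1^T/(z-1)$, we have $\mathbf 1^T\beta=0$. The sequence $(z^kx,z^ky)$ solves (1), including its initial condition, for $f_i(t)=\ell t^2/2+\beta_it$.

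Taking real or imaginary parts gives a real instance with $x^*=0$ and $\limsup_k|z|^{-k}\|x_k\|>0$. It therefore suffices to construct modes.

**A slow mode.** Suppose $h\le1/(18M\tau)$. We claim that every network satisfying Assumption A has a mode in $[1-2hc,1)$.

For real $z\in[1-\frac1{2\tau},1)$,
$$(z-1)K_RK_C=\frac{cJ}{z-1}+G(z),\qquad G(z)=P\hat C(z)+\hat R(z)Q+(z-1)\hat R(z)\hat C(z).$$
The function $G$ is continuous up to $z=1$, and Lemma 4 gives $\|G(z)\|\le6M\tau$. So $x(z)=(I+hG(z))^{-1}\mathbf 1$ has average $\bar x(z)\in[\frac12,\frac32]$.

Since $c\le M$, we have $2hc\le1/(2\tau)$. By the intermediate value theorem, $z-1+hc\,\bar x(z)=0$ for some $z\in[1-2hc,1)$. For this $z$, the vector $x(z)$ is in the kernel of the matrix in (14). This proves the claim.

It remains to find a mode with $|z|\ge1$ whenever $\alpha LMN$ is large.

### 5.2 Two base networks

Fix $c_0\in(0,1]$. Each base network $(R_0,C_0)$ below has overlap $c_0$ and positive diagonals. Each satisfies Assumption A with the given $\tau_R,\tau_C,\delta_R,\delta_C$, and with $200$ in place of $M_R$ and $M_C$.

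**Cyclic base.** Call complex numbers $r,\lambda$ *admissible* if
$$|r-\delta_R|<\sigma_R-\delta_R,\qquad|\lambda-\delta_C|<\sigma_C-\delta_C .$$
Take two copies of $\mathbb Z_m$, and put $t=\sqrt{1-c_0}$. Let $u$ equal $1+t$ on the first copy and $1-t$ on the second, and let $v=2\mathbf 1-u$. With the corresponding $P_0,Q_0$, set
$$R_0=\delta_RI+(\sigma_R-\delta_R)W_R+(1-\sigma_R)P_0,$$
where $W_R$ acts on both copies as the same stochastic circulant. Define $C_0$ likewise, using $W_C$ and $Q_0$.

Then
$$R_0^k-P_0=\big(\delta_RI+(\sigma_R-\delta_R)W_R\big)^k(I-P_0),$$
which has norm at most $3\sigma_R^k$, and similarly for $C_0$. If $c_0=1$, both matrices are doubly stochastic and the constant is 1.

The vector $\varphi_j=e^{2\pi ij/m}$, placed on both copies, is annihilated by $P_0$ and $Q_0$. Its eigenvalue under a stochastic circulant can be any point in the convex hull of the $m$-th roots of unity. So for any admissible $r,\lambda$, taking $m$ large, we can arrange
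$$R_0\varphi=r\varphi,\qquad C_0\varphi=\lambda\varphi .$$

**Path base.** Take nodes $0,1,2,3$ and 105 source nodes, with arrows
$$\text{each source}\to1\to2\to3\to0 .$$
Let $C_0=I-\vartheta\Lambda$, with $\vartheta=2/\tau_C$, move a fraction $\vartheta$ of each node's mass along its arrow. Node 0 is absorbing, so $Q_0$ sends all mass to node 0.

The probability of not being absorbed after $k$ steps is at most
$$\Pr(\operatorname{Bin}(k,\vartheta)\le3)\le8\,\mathbb E\,2^{-\operatorname{Bin}(k,\vartheta)}=8\sigma_C^k .$$
Thus $\|C_0^k-Q_0\|\le16\sqrt{109}\,\sigma_C^k$.

Let the probability vector $\pi$ have mass $\pi_0=c_0/109$ at node 0 and the rest at node 3. Put $P_0=\mathbf 1\pi^T$ and $R_0=(I+P_0)/2$. Then $\|R_0^k-P_0\|\le12\cdot2^{-k}$.

### 5.3 Amplification

In case (a), put
$$\gamma_R=M_R/10^3,\qquad\gamma_C=M_C/10^3,\qquad\Gamma=1+\gamma_R\gamma_C,\qquad c_0=c/\Gamma .$$
In $\mathbb R^{m'}$, let $o=\mathbf 1/\sqrt{m'}$, and let $o'$ be the unit vector in the direction $(m'-1,-1,\dots,-1)$. For large $m'$, the projections
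$$\Pi_R=o(o+\gamma_Ro')^T,\qquad\Pi_C=(o+\gamma_Co')o^T$$
are positive, and respectively row- and column-stochastic. Define
$$R=\delta_RI+(R_0-\delta_RI)\otimes\Pi_R,\qquad P=P_0\otimes\Pi_R,$$
and define $C,Q$ likewise. Then
$$R^k-P=(R_0^k-P_0)\otimes\Pi_R+\delta_R^k\,I\otimes(I-\Pi_R),\qquad\|\Pi_R\|\le2\gamma_R,$$
and $PQ=c_0\Gamma J=cJ$. So Assumption A holds with the prescribed parameters.

In case (b), use the cyclic base itself, with $c_0=\Gamma=1$.

In both cases the diagonals are positive, and any node with $u_iv_i>0$ is a common root. So the assumptions of [1] hold.

Let $k_R,k_C$ denote $K_R(z),K_C(z)$ for the base network. Put $d_R=\delta_R'/(z-\delta_R)$, where $\delta_R'=1$ if $R'=I$ and $\delta_R'=\delta_R$ otherwise. Define $d_C$ likewise. For $|z|\ge1$ we have $|d_R|,|d_C|\le2$. In the coordinates $(o,o')$,
$$K_R=\begin{pmatrix}k_R&\gamma_R(k_R-d_R)\\0&d_R\end{pmatrix},\qquad K_C=\begin{pmatrix}k_C&0\\\gamma_C(k_C-d_C)&d_C\end{pmatrix}.$$
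By a Schur complement, a point $z\ne1$ with $|z|\ge1$ is a mode whenever the matrix
$$\Xi(z)=I+h(z-1)\left[k_Rk_C+(\Gamma-1)\frac{(k_R-d_R)(k_C-d_C)}{1+h(z-1)d_Rd_C}\right] \tag{15}$$
is defined and singular. In case (b) this is just (14). For the cyclic base, $\Xi(z)$ acts on $\varphi$ as a scalar.

### 5.4 Three ranges of non-convergence

Put $H=h\Gamma$.

**Lemma 5.** There are universal constants $0<\varepsilon_0<1<K_0$ such that one of the networks above has a mode with $|z|\ge1$ whenever $H$ lies in
$$I_1=\Big[\frac{K_0S}{\tau_R\tau_C},\ \frac{\varepsilon_0\tau_{\min}}\tau\Big],\qquad I_2=\Big[\frac{K_0}\tau,\ \varepsilon_0\Big],\qquad\text{or}\qquad I_3=[K_0,\infty).$$
The range $I_2$ is claimed only in case (a).

*Proof.* All constants in $O(\cdot)$ are universal. We choose $\varepsilon_0$ small and then $K_0$ large.

*Range $I_1$.* Use the cyclic base. We prescribe the mode $z=e^{i\theta}$, with $\theta=\varepsilon_0/S$, and solve for the eigenvalues $r=z(1-a)$ and $\lambda=z(1-b)$. Put
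$$\omega=\sqrt{H\theta\tau_R\tau_C},\qquad a=\frac{\omega}{\tau_R}e^{-i\pi/4},\qquad b_0=\frac\omega{\tau_C}e^{-i\pi/4}.$$
Then $ab_0=-iH\theta$. Since $H\in I_1$, we have $|a|,|b_0|\le\varepsilon_0$. We also have $\omega\ge32$ once $K_0\ge1024/\varepsilon_0$.

Let $b$ range over the disc $|b-b_0|\le|b_0|/4$. On $\varphi$, each of
$$ak_R,\qquad a(k_R-d_R),\qquad bk_C,\qquad b(k_C-d_C)$$
equals $1+O(\varepsilon_0)$. So do $(z-1)/(i\theta)$ and the denominator in (15). Multiplied by $ab$, the equation $\Xi(z)\varphi=0$ becomes
$$ab+iH\theta\,(1+O(\varepsilon_0))=0,\qquad\text{that is,}\qquad b=b_0(1+O(\varepsilon_0)).$$
The right side is continuous in $b$. For small $\varepsilon_0$ it maps the disc into itself, so Brouwer's theorem gives a solution.

This solution has $|\arg b|\le\pi/3$ and $16/\tau_C\le|b|\le1/6$. Hence $1-|\lambda|^2\ge|b|-|b|^2$ and $|1-\lambda|^2\le2\theta^2+2|b|^2$. Using (2), $\delta_C\le\frac12$ and $\delta_C\theta^2\le1/\tau_C$, we get
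$$(1-\delta_C)^2-|\lambda-\delta_C|^2\ \ge\ \frac{|b|}4-\frac2{\tau_C}\ \ge\ \frac2{\tau_C}\ >\ (1-\delta_C)^2-(\sigma_C-\delta_C)^2 .$$
So $\lambda$ is admissible. The same computation applies to $r$.

*Range $I_2$.* The substitution $(R,C,R',C')\mapsto(C^T,R^T,C'^T,R'^T)$ preserves (14) and exchanges the parameters of the two matrices. So we may assume $\tau=\tau_C$.

Use the path base, and let $z=1+\vartheta s$ with $s$ in the disc
$$\mathbb D=\{|s-1-i\sqrt{17}|\le\tfrac12\}.$$
Then $|z|>1$. Uniformly on $\mathbb D$:

- $(z-1)k_R$ and $(z-1)(k_R-d_R)$ equal $P_0+O(\vartheta)$;
- $\vartheta k_C$ and $\vartheta(k_C-d_C)$ equal $(s+\Lambda)^{-1}+O(\vartheta)$;
- the denominator in (15) is $1+O(\vartheta)$.

Thus
$$\Xi(z)=I+O(H)+\frac H\vartheta\,\mathbf 1\pi^T(s+\Lambda)^{-1}.$$
By the rank-one determinant formula, $\Xi(z)$ is singular exactly when
$$\phi(s)+O(H)+\vartheta/H=0,\qquad\text{where }\phi(s)=\pi^T(s+\Lambda)^{-1}\mathbf 1. \tag{16}$$
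The error term is analytic in $s$.

Put $t=1+s$. Solving the triangular system, the entry of $(s+\Lambda)^{-1}\mathbf 1$ at node 3 is
$$q_3=t^{-1}+t^{-2}+t^{-3}+105\,t^{-4},$$
and the entry at node 0 is $(1+q_3)/s$. Hence
$$st^4\phi(s)=(1-\pi_0)\,s\,(t+5)(t^2-4t+21)+\pi_0\,(t^4+t^3+t^2+t+105).$$

The first summand vanishes at the centre of $\mathbb D$. On $\partial\mathbb D$ its modulus is at least $\frac{108}{109}\cdot3.7\cdot7.6\cdot7.7\cdot0.5>100$. The second summand has modulus below 9, because $|t|\le5.1$ and $\pi_0\le1/109$.

Finally, $H\le\varepsilon_0$ and $\vartheta/H\le2/K_0$. Rouché's theorem therefore gives a solution of (16) in $\mathbb D$.

*Range $I_3$.* Use the cyclic base, and run the whole construction with $\delta_R=\delta_C=\frac12$. This only strengthens the diagonal condition.

If $h>5$, take $r=\lambda=\frac12$. Then $\varphi\otimes o$ (or $\varphi$, in case (b)) is an eigenvector of both $R$ and $C$ with eigenvalue $\frac12$. So the roots of
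$$(z-\tfrac12)^2+hr'\lambda'(z-1)=0$$
are modes, where $r',\lambda'\in\{\frac12,1\}$ depend on the variant. Their product is $\frac14-hr'\lambda'<-1$, so one of them has $|z|>1$.

If $h\le5$, then $h(\Gamma-1)\ge K_0-5$. Take $z=2$ and $r=\frac58$, and vary $\lambda\in[\frac38,\frac12]$; these values are admissible. The real scalar (15) is positive at $\lambda=\frac12$. At $\lambda=\frac38$, the product $(k_R-d_R)(k_C-d_C)$ is a negative absolute constant, so (15) is negative for large $K_0$. It therefore vanishes at an intermediate $\lambda$. ∎

### 5.5 Conclusion

Let $q=K_0/\varepsilon_0$, $K_1=2\cdot10^6q^2K_0$ and $K=18K_1$.

Suppose first that $\alpha\ge K_1/(LMN)$. Put $H_j=\alpha L\Gamma q^{-j}$ for $j=0,1,2$. These correspond to the curvatures $Lq^{-j}\in[\mu,L]$. Since $\Gamma\ge10^{-6}M$,
$$H_2\ge\frac{2K_0}N\ge K_0\min\Big(\frac1\tau,\ \frac S{\tau_R\tau_C}\Big). \tag{17}$$
If $H_0\notin I_3$, then $H_1<\varepsilon_0$, and we argue as follows.

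- In case (b), the minimum in (17) is its second entry, so $H_1\in I_1$.
- In case (a), either $H_1\in I_2$ or $H_2<\varepsilon_0/\tau$. In the latter event, (17) forces $H_2\in I_1$.

So Lemma 5 gives a mode with $|z|\ge1$, and $x_k\not\to\mathbf 1x^*$.

Suppose instead that $\alpha<K_1/(LMN)$. Then $h=\alpha\mu\le1/(18M\tau)$, because $\kappa\ge18K_1$. Any of our networks with overlap $c$ has a slow mode
$$z\ge1-2\alpha\mu c\ge1-\frac{Kc}{\kappa MN}.$$
This proves Theorem 2. ∎

### 5.6 The directed ring

The exponent $3/2$ is already attained on a standard sparse network. Let $R=C=R'=C'=(I+U)/2$, where $U$ is the cyclic shift on $n\ge3$ nodes. Then $M=c=1$, $\delta_R=\delta_C=\frac12$, and $\tau=1/(1-\cos(\pi/n))\asymp n^2$.

With $\lambda=(1+e^{2\pi i/n})/2$, the first Fourier component has characteristic equation $(z-\lambda)^2+h\lambda^2(z-1)=0$. Put
$$\nu=2\cot(\pi/n),\qquad\chi=h\nu^2/2,\qquad s=\frac{1+z}{1-z}-i\nu .$$
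Then $|z|\le1$ exactly when $\operatorname{Re}s\ge0$, and the equation becomes
$$s^2-(2-\chi)s+1+\chi+i\chi\nu=0 .$$

Its roots have the form $p_1+iy$ and $p_2-iy$, with $p_1,p_2,y$ real. If $p_1,p_2\ge0$, then $\chi\le2$ and $y^2\le1+\chi$, so
$$\chi^2\nu^2=y^2(p_2-p_1)^2\le(1+\chi)(2-\chi)^2\le4 .$$
Hence Push-Pull can diverge for every $\alpha>\tan^3(\pi/n)/(2L)$.

At curvature $\mu$, the average is multiplied by exactly $1-\alpha\mu$ at each step. Together with Theorem 1, the optimally tuned worst-case complexity on this ring is $\Theta(\kappa n^3\log(1/\epsilon))$.

## 6. Proof of Theorem 3

Here $\lesssim$ hides constants depending only on $M_0$. Put $\varepsilon=\alpha LN'$ and $\rho^2=1-\alpha\mu/(2M_0)$. Since $N'\ge\tau$, for small $\varepsilon$ we have $\rho^{-2}\le e^{1/(4\tau)}$. We use $\|\cdot\|_\rho$ and $D$ as in Section 4. An energy inequality replaces Lemma 4.

### Step 1: the gain of the tracker

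For an input sequence $a$, let $\tilde y_0=a_0$ and $\tilde y_{k+1}=C_k\tilde y_k+C_k'(Da)_k$. Define $(\mathcal Ya)_k=\tilde y_k-Q_ka_k$. Unrolling,
$$(\mathcal Ya)_k=(C_{k:0}-Q_k)a_0+\sum_{j<k}(C_{k:j+1}C_j'-Q_k)(Da)_j .$$
Therefore
$$\|\mathcal Ya\|_\rho\lesssim\sqrt\tau\,\|a_0\|+\tau\|Da\|_\rho,\qquad\|\mathcal Ya\|_\rho\lesssim\tau\|a\|_\rho. \tag{18}$$
We claim that also
$$\|\mathcal Ya\|_\rho\lesssim(N'/\tau)\,\|a\|_\rho. \tag{19}$$
By (18) we may assume $\delta\tau>1$, so that $N'/\tau=\sqrt{\tau/\delta}$.

The sequence $s_k=\tilde y_k-a_k$ satisfies
$$s_0=0,\qquad s_{k+1}=C_ks_k+(C_k-I)a_k',$$
where $a_k'=a_k$ if $C_k'=I$, and $a_k'=a_{k+1}$ otherwise. Define $|s|_k^2=\frac1n\sum_i|s_i|^2/v_{k,i}$, which is comparable to $\|s\|^2$. The energy inequality is
$$|C_ks+(C_k-I)a|_{k+1}^2\le|s|_k^2+\delta^{-1}|a|_k^2\qquad\text{for all }s,a. \tag{20}$$

It suffices to prove (20) for one column. Take $\zeta\in\mathbb R^n$ and put $m=C_k^T\zeta$. The variance identity for column $j$ of $C_k$ gives
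$$\sum_i(C_k)_{ij}\zeta_i^2=m_j^2+\sum_i(C_k)_{ij}(\zeta_i-m_j)^2\ge m_j^2+\delta(\zeta_j-m_j)^2 .$$
Multiplying by $v_{k,j}$ and summing,
$$\sum_jv_{k,j}\big(m_j^2+\delta(m_j-\zeta_j)^2\big)\le\sum_iv_{k+1,i}\zeta_i^2 .$$
Now $\zeta^T(C_ks+(C_k-I)a)=m^Ts+(m-\zeta)^Ta$. Applying Cauchy–Schwarz and maximizing over $\zeta$ proves (20).

Fix $k$. Split the times $j<k$ backwards into consecutive blocks $\mathcal B_0,\mathcal B_1,\dots$ of length $\lceil\tau\rceil$, the last possibly shorter. By (20), the inputs in $\mathcal B_l$ produce, at the end of that block, a state of squared norm
$$\lesssim\delta^{-1}\sum_{j\in\mathcal B_l}\|a_j'\|^2 .$$
This state has zero column sums. By time $k$ its norm has therefore been multiplied by at most $M_0e^{-l}$. Linearity and Cauchy–Schwarz give
$$\|s_k\|^2\lesssim\delta^{-1}\sum_le^{-l}\sum_{j\in\mathcal B_l}\|a_j'\|^2\lesssim\delta^{-1}\sum_{j<k}e^{-(k-j)/(2\tau)}\|a_j'\|^2 .$$
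Multiplying by $\rho^{-2k}$ and summing gives $\|s\|_\rho^2\lesssim(\tau/\delta)\|a\|_\rho^2$. Since $(\mathcal Ya)_k=s_k+(I-Q_k)a_k$, this proves (19).

### Step 2: closing the loop

Define $w_k$ by $\mathbf 1w_k=P_kx_k$, and define $\Delta,b,e,X,\Phi,F_k$ from $w_k$ as in Section 4. Let
$$\hat y=\mathcal Yg=\mathcal Yb+\mathcal Ye,\qquad Y=\|\hat y\|_\rho,\qquad\Sigma=X+Y+\Phi .$$
Then $\|y\|_\rho\lesssim\Sigma$.

With $P_k'=P_{k+1}R_k'\in\{P_k,P_{k+1}\}$, the $x$-update gives
$$\mathbf 1(Dw)_k=-\alpha P_k'y_k,\qquad\Delta_k=(R_{k:0}-P_0)x_0-\alpha\sum_{j<k}(R_{k:j+1}R_j'-P_j')y_j. \tag{21}$$
Thus $\|Db\|_\rho\lesssim\alpha L\Sigma$, and
$$X\lesssim\sqrt\tau\,L\|x_0-\mathbf 1\bar x_0\|+\alpha L\tau\Sigma .$$
Apply (18) to $b$ and (19) to $e$:
$$Y\lesssim\sqrt\tau\,\|b_0\|+\alpha L\tau\Sigma+(N'/\tau)X .$$
Since $1\le N'/\tau\le\tau$ and $\|b_0\|\lesssim G_0'$, we obtain $X+Y\lesssim\sqrt\tau\,G_0'+\varepsilon\Sigma$. For small $\varepsilon$, this gives
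$$X+Y\lesssim\sqrt\tau\,G_0'+\varepsilon\Phi. \tag{22}$$

### Step 3: descent

We have $P_k'Q_k=c_kJ$ with $c_k\in[M_0^{-1},M_0]$. By (21),
$$w_{k+1}=w_k-\alpha c_k(\nabla f(w_k)+r_k),\qquad\|r\|_\rho\lesssim X+Y .$$
For small $\varepsilon$ we have $\alpha c_kL\le1$. As in (10),
$$F_{k+1}\le\rho^2F_k-\frac\alpha{4M_0}|\nabla f(w_k)|^2+\frac{\alpha M_0}2|r_k|^2 .$$
Sum with weights $\rho^{-2k}$ and use (22). For small $\varepsilon$ this gives
$$\Phi^2+X^2\lesssim F_0/\alpha+\tau G_0'^2 .$$
Now use (11), the first inequality in (13), and $\tau\le1/(\alpha L)$. Letting $T\to\infty$ proves Theorem 3. ∎
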